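\documentclass[12pt,a4paper]{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\G}{{\overline G}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\PP}{{\overline P_{\mathrm{tube}}}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\tc}{\theta_{\mathrm{c}}}
\begin{document}
\title{An elementary proof of the tube formula for the maximum of a chi-square random process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Lu and Kuriki for the upper tail probability of the maximum of a chi-square random process, including its error term.
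We compare the maximum of a truncated sample path with its upward variation.
The two agree whenever the underlying Gaussian vector is shorter than a threshold set by the critical radius, and a single Gaussian integral then gives both the formula and the error.
No curvature, Morse theory or general tube theorem is used.
The same argument shows that the formula is conservative for arcs, bounds the error explicitly at every level, and applies to curves that are merely rectifiable.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subject of this paper is the tail probability that calibrates simultaneous confidence bands for $k\ge3$ regression curves $\beta_i^\top f(x)$, $x\in\mathcal X$.
Here $\mathcal X$ is a finite union of intervals, $f:\mathcal X\to\R^p\setminus\{0\}$ is known, $p\ge2$, and independent estimators $\widehat\beta_i\sim\N_p(\beta_i,r_i^{-1}\Sigma)$ are available.
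Consider the bands
\[
 \biggl|\sum_{i=1}^k c_i(\widehat\beta_i-\beta_i)^\top f(x)\biggr|
 \le b\,\biggl\{\sum_{i=1}^k\frac{c_i^2}{r_i}\,f(x)^\top\Sigma f(x)\biggr\}^{1/2}.
\]
They hold for all $x$ and all contrasts $c$ with probability $\Pr(\sup_x Y(x)\le b^2)$, where
\begin{equation}
\label{Y}
 Y(x)=\sum_{i=1}^{k-1}\{\xi_i^\top\psi(x)\}^2,\qquad
 \psi(x)=\frac{\Sigma^{1/2}f(x)}{\Vert\Sigma^{1/2}f(x)\Vert},
\end{equation}
and the $\xi_i$ are independent $\N_p(0,I)$ vectors.
The main theorem of Lu and Kuriki \cite[Theorem 4.1]{LK} approximates the upper tail of $\sup_x Y(x)$, with an error governed by a geometric constant, the critical radius.
Our aim is to prove that theorem by elementary means.

The geometric approach to such probabilities goes back to Hotelling \cite{Hotelling} and Weyl \cite{Weyl}, and Naiman \cite{Naiman} used it to obtain conservative bands for one curve.
Lu and Kuriki follow this line.
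They compute the normal cones and second fundamental forms of a $(k-1)$-dimensional manifold, integrate over its normal spheres, and insert the result in the general tube theorem of Takemura and Kuriki \cite{TK}, which supplies the error term.
To show that their approximation is conservative \cite[Theorem 4.2]{LK}, they also use the equivalence of the tube and Euler characteristic methods, proved in \cite{TK} by Morse theory.

A second approach counts upcrossings.
Sharpe \cite{Sharpe} and Davies \cite{Davies} computed their expected number for chi-square processes.
On an interval, Davies' upper bound is exactly the approximation of Lu and Kuriki, so the leading terms and the inequality already have a short derivation.
Johnstone and Siegmund \cite{JS}, whose work is the closest to ours in spirit, derived the results of Hotelling and Naiman by upcrossings and extended the method to a harmonic regression problem.
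The expected number of upcrossings does not, however, say how accurate the approximation is.
For the error term of \cite{LK}, the only proofs we know pass through the general theory of tubes; see \cite[Section 1]{TTA} for a discussion of error bounds of this kind.

Here we obtain the error term from the same integral as the leading term.
We replace the number of upcrossings by the upward variation of a truncated path.
This is the smoothing behind Kac's counting formula \cite{Kac}, but since we never return to counting, neither the Rice formula nor a nondegeneracy condition is needed.
We then split the sample space according to the length of the Gaussian vector, as is customary in the tube method (\cite{KT01}, \cite{Sun}).
When the vector is short, the triangle inequality shows that the truncated path has a single peak.
The contribution of long vectors is evaluated directly.
The individual devices are classical, and our contribution is their combination into a complete proof.

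Section \ref{sec:process} puts the process in matrix form.
Section \ref{sec:tube} recalls the critical radius and states the one geometric fact that we need.
Section \ref{sec:main} contains the results and an example, and the Appendix gives all proofs in full.

\section{The chi-square process in matrix form}
\label{sec:process}

Put $m=k-1$ and $n=pm$.
We identify $\R^n$ with the space of $m\times p$ matrices, with inner product $\langle A,B\rangle=\mathrm{tr}(A^\top B)$ and norm $\Vert A\Vert$.
The matrix $\Xi$ with rows $\xi_1^\top,\ldots,\xi_m^\top$ is then a standard Gaussian vector in $\R^n$, and the Kronecker product $h\otimes q$ of \cite{LK} becomes $hq^\top$.
Let
\[
 \Gamma=\overline{\psi(\mathcal X)}\subset\S^{p-1},\qquad
 M=\{hq^\top \mid h\in\S^{m-1},\ q\in\Gamma\}\subset\S^{n-1},\qquad
 R(q)=\Vert\Xi q\Vert .
\]
By the Cauchy--Schwarz inequality, $R(q)=\max_{h}h^\top\Xi q=\max_h\langle\Xi,hq^\top\rangle$.
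The three maxima considered in \cite{LK} are therefore the same random variable:
\begin{equation}
\label{max}
 R^*:=\max_{q\in\Gamma}R(q)
 =\sup_{x,h}h^\top\Xi\psi(x)
 =\sup_x\sqrt{Y(x)}
 =\max_{u\in M}\langle\Xi,u\rangle .
\end{equation}

Neither $R$ nor $M$ distinguishes $q$ from $-q$.
From now on we identify these two points, which amounts to representing $q$ by the matrix $qq^\top$.

\begin{assumption}
\label{as:Gamma}
$\Gamma$ is a disjoint union of finitely many simple arcs and simple closed curves, of finite total length $|\Gamma|$.
\end{assumption}

An arc may reduce to a point.
The Euler characteristic $\chi(\Gamma)$ is the number of arcs.
We traverse each component by a path $\gamma(t)\in\S^{p-1}$ parametrized by arc length, so that $\gamma$ is Lipschitz and $\gamma(t),\gamma'(t)$ are orthonormal for almost every $t$.

\begin{remark}
In \cite[Theorem 4.1]{LK}, $\psi$ is one-to-one and piecewise $C^2$, no two of its values are antipodal, and $\Gamma$ is described as a circle or a union of arcs, of length $|\Gamma|$.
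Assumption \ref{as:Gamma} covers this setting.
Identifying $q$ with $-q$ matters only when taking the closure creates an antipodal pair, as for polynomial regression of odd degree on the whole line.
There $M$ has no boundary \cite[Example 3.1]{LK}, and $\Gamma$ must be counted as a closed curve; see the example in Section \ref{sec:main}.
\end{remark}

\section{Preliminaries on the critical radius}
\label{sec:tube}

Let $d(u,v)=\cos^{-1}\langle u,v\rangle$ be the distance on $\S^{n-1}$, and let $M_\theta$ be the tube of points within distance $\theta$ of $M$.
The tube is free of self-overlap if each of its points has a unique nearest point in $M$.
The critical radius $\tc$ is the supremum of the $\theta\in[0,\pi/2]$ for which this holds (\cite[Definition 3.1]{KT08}, \cite[Section 1]{TTA}).
We use nothing about $\tc$ beyond this definition.

\begin{lemma}
\label{lem:arc}
Under Assumption \ref{as:Gamma}, let $\Xi$ be a fixed matrix and let $a>\Vert\Xi\Vert\cos\tc$.
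Then the excursion set $B_a=\{q\in\Gamma\mid R(q)\ge a\}$ is empty or a single arc.
\end{lemma}

This adapts the known fact that a small ball meets a set of positive reach in a contractible set (Federer \cite[Remark 4.15]{Federer}; see also \cite[Lemma 3.4]{RZ}).
The proof in Section \ref{sec:proof-lemma} uses the usual device of projecting segments onto the set, as in \cite{Kim}.

We write $\G_j$ for the upper tail probability of $\chi^2_j$, so that $\G_j(y)=1$ for $y\le0$, and
\[
 g_m(a)=\frac{a^{m-1}e^{-a^2/2}}{2^{m/2-1}\,\Gamma(\frac m2)},\qquad a\ge0,
\]
for the density of the square root of a $\chi^2_m$ variable.
The approximation of Lu and Kuriki is
\begin{align}
 \PP(b)
 &=\frac{\Gamma(\frac k2)}{\sqrt\pi\,\Gamma(\frac{k-1}2)}\,|\Gamma|\,\bigl\{\G_k(b^2)-\G_{k-2}(b^2)\bigr\}+\chi(\Gamma)\,\G_{k-1}(b^2)\nonumber\\
 &=\frac{|\Gamma|}{\sqrt{2\pi}}\,g_m(b)+\chi(\Gamma)\,\G_m(b^2).
\label{tube}
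\end{align}
The two expressions agree because integration by parts gives $\G_k(y)-\G_{k-2}(y)=(y/2)^{k/2-1}e^{-y/2}/\Gamma(\frac k2)$.

\section{Main results}
\label{sec:main}

In view of (\ref{max}), formula (\ref{main}) below is Theorem 4.1 of \cite{LK}, and Theorem \ref{thm:conservative} is their Theorem 4.2.
Both are proved in Section \ref{sec:proof-main}.

\begin{theorem}
\label{thm:main}
Under Assumption \ref{as:Gamma}, put $\rho=b/\cos\tc$.
For every $b>0$,
\begin{equation}
\label{explicit}
 -\G_n(\rho^2)\le\PP(b)-\Pr(R^*\ge b)
 \le\frac{|\Gamma|}{\sqrt{2\pi}}\,g_m(b)\,\G_{n-m+1}(b^2\tan^2\tc)+\chi(\Gamma)\,\G_n(\rho^2).
\end{equation}
In particular, as $b\to\infty$,
\begin{equation}
\label{main}
 \Pr(R^*\ge b)=\PP(b)+O\bigl(b^{n-2}e^{-(1+\tan^2\tc)b^2/2}\bigr).
\end{equation}
If $\tc=\pi/2$, then $\rho=\infty$ and the error terms are read as zero.
\end{theorem}

\begin{theorem}
\label{thm:conservative}
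If, in addition, every component of $\Gamma$ is an arc, then $\Pr(R^*\ge b)\le\PP(b)$ for all $b\ge0$.
\end{theorem}

\subsubsection*{An example}

Take $k=3$, $f(x)=(1,x)^\top$ and $\mathcal X=\R$.
Then $\Gamma$ is the whole projective line, so $|\Gamma|=\pi$, $\chi(\Gamma)=0$ and $\PP(b)=\sqrt{\pi/2}\,be^{-b^2/2}$.
The set $M$ consists of all $2\times2$ matrices of rank one and norm one.
A matrix has a unique nearest point in $M$ exactly when its singular values differ, which gives $\tc=\pi/4$.

Here $R^*$ is the larger singular value of $\Xi$.
It is distributed as $(U_1+U_2)/\sqrt2$, with $U_1,U_2$ independent of density $g_2$, and a convolution gives
\[
 \Pr(R^*\ge b)=\PP(b)\{1-\G_1(b^2)\}+e^{-b^2}.
\]
Hence $\Pr(R^*\ge b)-\PP(b)\sim b^{-2}e^{-b^2}$.
The exponent in (\ref{main}) is thus attained, and Theorem \ref{thm:conservative} does not extend to closed curves.

\appendix
\section{Appendix: Proofs}

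\subsection{Proof of Lemma \ref{lem:arc}}
\label{sec:proof-lemma}

Suppose that $B_a\ne\emptyset$, so that $\Vert\Xi\Vert\ge a>0$.
Put $z=\Xi/\Vert\Xi\Vert$ and $\theta=\cos^{-1}(a/\Vert\Xi\Vert)<\tc$.
The nearest point map $\pr:M_\theta\to M$ is well defined.
It is continuous, since its graph is closed and $M$ is compact.

For $q\in B_a$, the point $u=\Xi qq^\top/R(q)$ of $M$ satisfies $\langle z,u\rangle=R(q)/\Vert\Xi\Vert$, so $d(u,z)\le\theta$.
Let $z_s$, $0\le s\le1$, be $(1-s)u+sz$ normalized to length one.
It runs along the shortest geodesic from $u$ to $z$, and hence stays in $M_\theta$.
Since $\pr(z_s)$ is at least as close to $z_s$ as $u$ is,
\[
 d(\pr(z_s),z)\le d(\pr(z_s),z_s)+d(z_s,z)\le d(u,z_s)+d(z_s,z)=d(u,z)\le\theta .
\]
Writing $\pr(z_s)=h_sq_s^\top$, we get $R(q_s)\ge\langle\Xi,h_sq_s^\top\rangle\ge\Vert\Xi\Vert\cos\theta=a$, that is, $q_s\in B_a$.

The point $q_s$ depends continuously on $(q,s)$, because $q_sq_s^\top=\pr(z_s)^\top\pr(z_s)$.
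Moreover $q_0=q$, while $q_1$ does not depend on $q$.
So the compact set $B_a$ is contractible.
It is therefore connected and is not a closed curve, which leaves only an arc.
\qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:conservative}}
\label{sec:proof-main}

Fix $b,\varepsilon>0$ and a nondecreasing $C^1$ function $\phi$ that equals $0$ on $[0,b]$ and $1$ on $[b+\varepsilon,\infty)$.
Thus $\phi'$ is a probability density on $[b,b+\varepsilon]$.
The truncated path $F(t)=\phi(R(\gamma(t)))$ is Lipschitz on each component of $\Gamma$.
With $y_+=\max(y,0)$, define its maximum and its upward variation by
\[
 S=\max_\Gamma F=\phi(R^*),\qquad
 V=\sum_{\text{arcs}}F(\text{initial point})+\int_\Gamma F'(t)_+\,\dd t .
\]

\subsubsection*{Comparison along a sample path}

If every component is an arc, then $S\le V$, by integrating $F'$ from the initial point of an arc to a point where $F$ is maximal.
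For general $\Gamma$, we claim that
\begin{equation}
\label{equal}
 S=V\quad\text{whenever}\quad\Vert\Xi\Vert\le\rho .
\end{equation}
Indeed, for $0<y\le1$ the set $\{F\ge y\}$ equals $B_a$ for some $a>b\ge\Vert\Xi\Vert\cos\tc$, so it is empty or an arc by Lemma \ref{lem:arc}.
Hence $F$ vanishes outside one component.
If that component is closed, then $F$ has a zero on it, and we start the traversal there.
In either case $F$ is now a function on an interval, and all the sets $\{F\ge y\}$ are intervals.
So $F$ is nondecreasing up to a maximum point and nonincreasing afterwards, which gives (\ref{equal}).

\subsubsection*{Expectation of the upward variation}

Fix $t$ such that $\gamma(t),\gamma'(t)$ are orthonormal, and extend this pair to an orthonormal basis of $\R^p$.
The images of the basis vectors under $\Xi$ are independent $\N_m(0,I)$ vectors, whose squared norms add up to $\Vert\Xi\Vert^2$.
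Almost surely,
\[
 F'(t)=\phi'(R)\,D,\qquad\text{where}\quad R=\Vert\Xi\gamma(t)\Vert,\quad D=\Bigl(\frac{\Xi\gamma(t)}{R}\Bigr)^{\!\top}\Xi\gamma'(t).
\]
Given $\Xi\gamma(t)$, the variable $D$ is the component of the remaining $n-m$ standard Gaussian coordinates along a unit vector.
Therefore
\[
 \Vert\Xi\Vert^2=R^2+D^2+W,
\]
where $R$, $D$, $W$ are independent, $R$ has density $g_m$, $D\sim\N(0,1)$ and $W\sim\chi^2_{n-m-1}$ (with $\chi_0^2=0$).

Multiplying the density of $D$ by $D_+$ gives $g_2/\sqrt{2\pi}$ on the positive half-line.
Under this weight $D^2$ becomes a $\chi^2_2$ variable, so
\[
 \E[D_+;\,D^2+W>y]=\G_{n-m+1}(y)/\sqrt{2\pi}\qquad(y\in\R).
\]
Integrating over $R$ and then over $t$, we obtain from Tonelli's theorem, for every $\lambda\ge0$,
\begin{equation}
\label{J}
 \E\biggl[\int_\Gamma F'(t)_+\,\dd t;\ \Vert\Xi\Vert>\lambda\biggr]
 =\frac{|\Gamma|}{\sqrt{2\pi}}\int_b^{b+\varepsilon}\phi'(a)\,g_m(a)\,\G_{n-m+1}(\lambda^2-a^2)\,\dd a
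 =:J(\lambda).
\end{equation}
The choice $\lambda=0$ will give the formula, and $\lambda=\rho$ its error.

\subsubsection*{Passage to the limit}

By (\ref{equal}), $\E V-\E S=\E[V-S;\,\Vert\Xi\Vert>\rho]$.
Since $V\ge0$, $0\le F\le1$ and $\Pr(\Vert\Xi\Vert>\rho)=\G_n(\rho^2)$, it follows from (\ref{J}) that
\[
 -\G_n(\rho^2)\le\E V-\E S\le J(\rho)+\chi(\Gamma)\,\G_n(\rho^2).
\]
Let $\varepsilon\to0$.
Then $\E S\to\Pr(R^*>b)$ by bounded convergence.
The density $\phi'$ concentrates at $b$, so (\ref{tube}) and $\rho^2-b^2=b^2\tan^2\tc$ give
\[
 \E V=J(0)+\chi(\Gamma)\,\E\phi(R)\to\PP(b),\qquad
 J(\rho)\to\frac{|\Gamma|}{\sqrt{2\pi}}\,g_m(b)\,\G_{n-m+1}(b^2\tan^2\tc).
\]
This proves (\ref{explicit}) with $\Pr(R^*>b)$ in place of $\Pr(R^*\ge b)$.
If all components are arcs, then $S\le V$ also gives $\Pr(R^*>b)\le\PP(b)$.
All other terms in these inequalities are continuous in $b$, so letting the level increase to $b$ replaces $\Pr(R^*>b)$ by $\Pr(R^*\ge b)$.
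For arcs and $b=0$ we have $\PP(0)=\chi(\Gamma)\ge1$.
This establishes (\ref{explicit}) and Theorem \ref{thm:conservative}.

Finally, $\G_j(y)\le C_j(1+y)^{j/2-1}e^{-y/2}$ for $j\ge2$ and $y\ge0$.
Apply this with $j=n$ and $j=n-m+1$.
As $g_m(b)=O(b^{m-1}e^{-b^2/2})$ and $(m-1)+(n-m-1)=n-2$, both bounds in (\ref{explicit}) are $O\bigl(b^{n-2}e^{-(1+\tan^2\tc)b^2/2}\bigr)$.
This is (\ref{main}).
\qed

\end{document}
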